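\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact Nearest-Neighbor Searching in Linear Space\\ and Optimal Expected Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider exact nearest-neighbor searching among $n$ arbitrary sites in $\RR^d$, for any fixed $d$, when the query point is random. In general dimension, the known ways of guaranteeing logarithmic query time either use about $n^{\lceil d/2\rceil}$ storage, or return a $(1+\eps)$-approximation and pay a factor of $(1/\eps)^{\Omega(d)}$. We prove that neither cost is needed on average. For every set of sites and every log-concave query distribution, there is a data structure of size $O(n)$ that always returns an exact nearest neighbor and has expected query time $O(\log n)$. It can be built in $O(n\log^2 n)$ expected time. For queries uniform in a cube, a variant has expected query time $O(H+1)$, where $H$ is the entropy of the answer. Among decision trees, this is optimal for every set of sites. We also give a space--time tradeoff for adversarial queries subject to small random perturbations.

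The main ingredient is a hierarchy of overlapping boxes, called a section-DAG. Its shapes come from the sections of the convex function that defines the Voronoi diagram. We show that these sections can be grouped as economically as the balls of a doubling space, however thin or complicated the Voronoi cells may be. The results apply to every upper envelope of affine functions.
\end{abstract}

\section{Introduction} \label{sec:intro}

In nearest-neighbor searching, a set $S$ of $n$ \emph{sites} in $\RR^d$ is preprocessed so that a site closest to any given query point $q$ can be found quickly. The central question is whether the performance of binary search, linear storage and logarithmic query time, can be retained in higher dimensions. We assume throughout that $d$ is fixed.

In the plane, point location in the Voronoi diagram achieves these bounds. In general, the diagram can have $\Theta(n^{\lceil d/2\rceil})$ faces, and the classical data structures reflect this. They use about $n^{\lceil d/2\rceil}$ storage for logarithmic query time~\cite{Cla88}, or about $n^{1-1/\lceil d/2\rceil}$ query time for near-linear storage~\cite{Mat92,AgM93}. There is evidence that the worst case is inherently hard. Saha, Xu, and Ye~\cite{SXY26} showed that, under the Strong Exponential Time Hypothesis, bichromatic closest pair requires $n^{2-o(1)}$ time in every efficiently constructible superconstant dimension.

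The usual remedy is to accept a site whose distance is within a factor $1+\eps$ of the minimum. Approximate Voronoi diagrams~\cite{Har01} then give logarithmic query time, and they support tradeoffs between storage and query time~\cite{AMM09,AFM17}. Arya, Mount, Vigneron, and Xia~\cite{AMVX26} obtained such a tradeoff in every metric space of doubling dimension $\dim$, using a hierarchy of overlapping balls that they call a region-DAG. Up to logarithmic factors and $2^{O(\dim)}$, their storage is $n\gamma^{\dim}$ and their query time is $(1/(\eps\gamma))^{\dim}$, for $2\le\gamma\le1/\eps$. These tradeoffs move a large power of $1/\eps$ from one resource to the other, but they do not remove it.

A second remedy is to measure expected time. Fast exact searching has long been known when the sites themselves are drawn from a well-behaved distribution~\cite{FBF77,BWY80}. Clarkson~\cite{Cla99} gave spread-dependent polylogarithmic bounds for metric spaces with a packing property when the query behaves like a random site. He also gave a structure that is trained on sample queries and may return a wrong answer. Closest to our setting, Arya and Fu~\cite{ArF03} let the sites be arbitrary and drew the query uniformly from an enclosing cube. They obtained linear storage and logarithmic expected time with a simple partition tree, but only for approximate searching with $\eps$ fixed. To our knowledge, no bound better than the worst-case one was known for exact searching in their model in general dimension.

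We resolve the exact problem in this model, and for a broader class of distributions. Recall that a density is \emph{log-concave} if its logarithm is concave. Examples include every Gaussian density and the uniform density on every convex body.

\begin{theorem} \label{thm:main}
Let $S$ be any set of $n\ge2$ sites in $\RR^d$.
\begin{enumerate}[label=$(\roman*)$]
\item For every log-concave density $\mu$, there is a data structure with $O(n)$ storage that returns an exact nearest site for every query point, and whose expected query time for $q\sim\mu$ is $O(\log n)$. Given the mean and covariance of $\mu$, it can be built by a Las Vegas algorithm in $O(n\log^2n)$ expected time.
\item For every cube, there is a data structure with $O(n)$ storage that returns an exact nearest site for every query point in the cube, and whose expected query time for a uniform query is $O(H+1)$. Here $H=\sum_s p_s\log(1/p_s)$, where $p_s$ is the probability that $s$ is the nearest site.
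\end{enumerate}
The hidden constants depend only on $d$.
\end{theorem}

No assumption is made about the sites, and the bounds do not involve their spread. Queries are deterministic. The expectation is over the query point alone, and an individual query may take linear time. By Shannon's bound, every binary decision tree that identifies the nearest site has expected depth at least $H$. Part~(ii) is therefore optimal in this model, up to a constant factor, on every input. Part~(i) also shows that $m$ random queries can be answered in total expected time $O(n\log^2n+m\log n)$, including preprocessing.

Our second theorem needs no knowledge of the query distribution. An adversary chooses a point $q_0$, which is then perturbed by an $\eps$-fraction of its distance to the sites.

\begin{theorem} \label{thm:tradeoff}
Let $S$ be a set of $n\ge2$ sites in a cube $U\subset\RR^d$, and let $\Delta\ge2$ be at least the ratio of the diameter of $U$ to the smallest distance between sites. For every $\gamma\ge1$, there is a data structure that returns an exact nearest site for every $q\in U$ and has the following property. If $0<\eps\le1/\gamma$ and $q$ is uniform in a ball contained in $U$ with center $q_0$ and positive radius $r\ge\eps\dist(q_0,S)$, then
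\[
 \text{Storage: } O\bigl(n\gamma^d\log(\gamma\Delta)\bigr)
 \qquad\text{and}\qquad
 \text{Expected query time: } O\Bigl(\log(\gamma\log\Delta)+\frac{\log n}{(\eps\gamma)^d}\Bigr).
\]
The expected construction time exceeds the storage bound by a factor of $O(\log^2n)$.
\end{theorem}

The polynomial factors match those of~\cite{AMVX26}, but the answer is now exact for the perturbed point. At $\gamma=1$, a single structure of size $O(n\log\Delta)$ has expected query time $O(\log n+\log\log\Delta)$ for every mixture of uniform distributions on balls in $U$ that contain a site. This covers queries obtained by adding noise of unknown magnitude to an arbitrary site.

Both theorems rest on a structure that we call the \emph{section-DAG}. Like the region-DAG, it is a hierarchy of overlapping regions of bounded outdegree. Its regions, however, are boxes whose shapes and orientations adapt to the Voronoi diagram, and its levels are indexed by volume rather than radius.

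The geometric idea has two sources. Our nesting lemma (Lemma~\ref{lem:nesting}) is a relative of the expansion--containment property of Macbeath regions, which underlies economic cap coverings~\cite{ELR70,BaL88,BCP93}. It is also related to the covering theory for sections of convex functions developed for the Monge--Amp\`ere equation~\cite{CaG96}. Arya, da Fonseca, and Mount~\cite{AFM17} and Abdelkader and Mount~\cite{AbM18} built search hierarchies from Macbeath regions for approximate queries. Those hierarchies cover a layer of small depth near a convex surface, and their size is a power of $1/\eps$. We instead group sections by the volume of query space that they occupy, and we place each entire Voronoi cell in a single region of each level.

Entropy bounds are known for planar point location~\cite{Iac04,AMMW07}. Our use of small filters in front of a general structure to obtain such a bound follows odds-on trees~\cite{BDD10}. Learning partition trees for nearest-neighbor searching is studied by Khanna, Padaki, and Waingarten~\cite{KPW26}.

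\subsection{Overview of Techniques}

Suppose that queries are uniform in the unit cube. Each Voronoi cell is convex, so it fits in a box whose volume is larger by only a constant factor. The cells have disjoint interiors, so a random query lies in $O(1)$ of these boxes on average. It is enough to find those boxes and compare their sites. The difficulty is that the boxes may be thin and may point in unrelated directions.

To organize them, write the nearest site as the maximizer in $f(x)=\max_s\ell_s(x)$, where each $\ell_s$ is affine. The cell of $s$ is $\{f\le\ell_s\}$. Raising $\ell_s$ enlarges it to a \emph{section} $\{f\le\ell_s+t\}$, which we can grow until it has any larger volume $2^{-j}$. The key observation is that two sections cannot cross at their centers. If their central parts meet and their volumes are comparable, then they have essentially the same shape. A greedy packing of central parts therefore produces $O(2^j)$ boxes of volume $O(2^{-j})$ that enclose all sections of volume $2^{-j}$.

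These boxes form level $j$ of the section-DAG. Every level has total volume $O(1)$, so a random query visits $O(1)$ nodes per level on average. We stop at level $\lceil\log n\rceil$, when there are $O(n)$ nodes. To build the hierarchy quickly, we measure volume with a random sample, and we evaluate $f$ on the sample using the levels already built. Small linear programs certify the result.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:dag} states the properties of the section-DAG, and Section~\ref{sec:construction} constructs it. Section~\ref{sec:nn} proves Theorems~\ref{thm:main} and~\ref{thm:tradeoff}, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries} \label{sec:prelim}

We use the real RAM with arithmetic operations, square roots, and comparisons. Preprocessing may draw uniform random numbers from $[0,1]$. Logarithms are to base 2, and all constants depend only on $d$. In Sections~\ref{sec:prelim}--\ref{sec:construction}, the query domain is $U=[0,1]^d$.

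\subsection{Envelopes and Sections}

A site $s$ is nearest to $x$ exactly when it maximizes $\ell_s(x)=\langle s,x\rangle-\|s\|^2/2$. We use nothing about these functions except that they are affine. From now on, let $(\ell_s)_{s\in S}$ be any $n\ge2$ affine functions. By sorting and keeping only the highest of each parallel family, we may assume that their gradients are distinct. (If only one function remains, there is nothing to do.) Define
\[
 f=\max_{s\in S}\ell_s, \qquad g_s=f-\ell_s, \qquad\text{and}\qquad K_s(t)=\{x\in U: g_s(x)\le t\}.
\]
Each $g_s$ is convex and nonnegative. For $t\ge0$, the compact convex set $K_s(t)$ is called a \emph{section}. The \emph{cell} of $s$ is $V_s=K_s(0)$, which may be empty. The cells cover $U$ and have disjoint interiors. Given $q\in U$, our task is to find a site $s$ with $q\in V_s$.

\subsection{Boxes}

A \emph{box} is the image of a cube under an invertible affine map. We write it as $E=z+Z$, where $z$ is its center and $Z=-Z$. For $\rho>0$, let $\rho E=z+\rho Z$. The \emph{core} of $E$ is $\frac12E$. The following facts are standard; the procedure in~(iv) is of the kind used in~\cite{BaH01}.

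\begin{lemma} \label{lem:boxes}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item A compact convex set $K$ of positive volume contains a box $E$ with $K\subseteq d^{3/2}E$.
\item If a box $E$ lies in a convex set $K$ and $\vol K\le\beta\vol E$, then $K\subseteq2d\beta E$.
\item If $E\subseteq A$ are boxes and $\rho\ge1$, then $\rho E\subseteq\rho A$.
\item Given a finite set $Y$ whose convex hull has positive volume, one can find in $O(|Y|)$ time a box $E\subseteq\conv Y$ with $\vol E\ge(2d)^{-d}\vol(\conv Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), John's theorem lets us assume that $K$ lies between the balls of radii $1$ and $d$ about the origin. Take $E=[-d^{-1/2},d^{-1/2}]^d$.

For (ii), assume that $E=[-1,1]^d$. If $x\in K$, then $K$ contains the pyramid with apex $x$ and base $\{y\in E:y_i=0\}$. Thus $2^{d-1}|x_i|/d\le2^d\beta$ for every $i$.

For (iii), write $E=z+Z$ and $A=z'+Z'$. If $y\in Z$, then both $z+y$ and $z-y$ lie in $A$, so $y\in Z'$. Hence $\rho E=E+(\rho-1)Z\subseteq A+(\rho-1)Z'=\rho A$.

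For (iv), choose any $y_0\in Y$. For $i=1,\dots,d$, let $y_i\in Y$ be farthest from the affine hull of $y_0,\dots,y_{i-1}$, at distance $r_i$. In the Gram--Schmidt basis of the vectors $y_i-y_0$, the $i$th coordinate of every $y-y_0$ with $y\in Y$ has absolute value at most $r_i$. Thus $\vol(\conv Y)\le2^d\prod_ir_i$. The box $y_0+\sum_i[0,1/d]\,(y_i-y_0)$ lies in $\conv Y$ and has volume $d^{-d}\prod_ir_i$.
\end{proof}

\subsection{Random Samples}

Define the constants
\[
 b=4d^{3d/2}, \qquad a=\frac{(2d)^{-d}}{b}, \qquad\text{and}\qquad \theta=\frac{2^{-d}a}{4}.
\]
Let $J=\lceil\log n\rceil$ and $k=\lceil C\log n\rceil$, where $C$ is a sufficiently large constant. Draw a sequence of $k2^J$ independent uniform points of $U$, and let $X_j$ consist of the first $k2^j$ of them. We call the sample \emph{good} if two conditions hold. First, for every $0\le j\le J$ and every box $E$,
\begin{equation} \label{eq:good}
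 \tfrac12k2^j\vol(E\cap U)-\theta k~\le~|X_j\cap E|~\le~2k2^j\vol(E\cap U)+\theta k.
\end{equation}
Second, no function $g_s$ takes the same positive value at two sample points.

\begin{lemma} \label{lem:sample}
The sample is good with probability at least $3/4$. For a good sample, every $0\le j\le J$, and every compact convex set $K\subseteq U$,
\[
 |X_j\cap K|\ge k\implies\vol K\ge2^{-j}/b
 \qquad\text{and}\qquad
 |X_j\cap K|\le k\implies\vol K\le b2^{-j}.
\]
\end{lemma}

\begin{proof}
We use the relative approximation theorem~\cite{LLS01,HaS11}. For a family of VC-dimension $D$ and $0<p,\delta\le1/2$, it states that any number of independent samples exceeding a constant times $(D\log(1/p)+\log(1/\delta))/p$ has the following property with probability at least $1-\delta$. For every set in the family, of measure $v$ say, the fraction of samples in the set differs from $v$ by at most $\frac12\max\{v,p\}$. Boxes are intersections of $2d$ halfspaces, so they have bounded VC-dimension. Taking $p=\theta2^{-j}$ and $\delta=1/(4(J+1))$ for each $j$ gives Eq.~\eqref{eq:good} with probability at least $3/4$.

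On each cell other than $V_s$, the function $g_s$ is affine with nonzero gradient. Its positive level sets therefore have measure zero, and the second condition holds almost surely.

If $\vol K>0$, take $E$ from Lemma~\ref{lem:boxes}(i), so that $\vol(d^{3/2}E)=(b/4)\vol E$. Since $\theta\le1/2$, the upper bound in Eq.~\eqref{eq:good} for $d^{3/2}E$ gives the first implication, and the lower bound for $E$ gives the second. If $\vol K=0$, then $K$ lies in boxes of arbitrarily small volume, and so it contains fewer than $k$ points of $X_j$.
\end{proof}

\section{The Section-DAG} \label{sec:dag}

A section-DAG is a rooted directed acyclic graph whose nodes are arranged in levels $0,\dots,J$. Each node $w$ stores a box $A_w$, called its \emph{region}, and a possibly empty list of sites. Regions may overlap, and the region of a child need not lie in that of its parent.

\subsection{Section-DAG Properties}

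We require the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Levels.} Level 0 consists of the root, whose region is $U$. Level $j$ has $O(2^j)$ nodes, each with a region of volume $O(2^{-j})$.
\item \textbf{Degree.} Every edge leads from one level to the next, and every node has $O(1)$ children.
\item \textbf{Paths.} Every site $s$ has a \emph{depth} $h(s)\le J$ and a path $w_0(s),\dots,w_{h(s)}(s)$ from the root, all of whose regions contain $V_s$. The site is stored at the last node of this path and nowhere else.
\item \textbf{Depths.} $\sum_{s\in S}2^{-h(s)}=O(1)$.
\end{enumerate}

\begin{theorem} \label{thm:dag}
Every family of $n\ge2$ affine functions has a section-DAG satisfying properties (i)--(iv). It uses $O(n)$ storage and can be built by a Las Vegas algorithm in $O(n\log^2n)$ expected time.
\end{theorem}

The storage bound follows from properties (i)--(iii), because $2^J<2n$.

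\subsection{Queries}

Given $q\in U$, we say that the root is \emph{reached}, and that another node is reached if it has a reached parent and its region contains $q$. The query finds the reached nodes level by level, using a temporary mark to avoid processing a node twice. Among the sites stored at reached nodes, it returns one that maximizes $\ell_s(q)$. Let $T(q)$ denote its running time.

\begin{lemma} \label{lem:query}
The query returns a site $s$ with $q\in V_s$, and $\int_UT(q)\,dq=O(\log n)$.
\end{lemma}

\begin{proof}
Some cell $V_s$ contains $q$. By property (iii), the whole path of $s$ is reached, so the maximum found is $f(q)$. Let $n_w$ be the number of sites stored at $w$. By property (ii),
\begin{equation} \label{eq:cost}
 T(q)=O\Bigl(\sum_{w\,:\,q\in A_w}(1+n_w)\Bigr).
\end{equation}
Integrating and applying properties (i) and (iv) gives
\[
 \int_UT(q)\,dq=O\Bigl(\sum_w(1+n_w)\vol A_w\Bigr)=O\Bigl(\sum_{j=0}^J2^j\cdot2^{-j}+\sum_{s\in S}2^{-h(s)}\Bigr)=O(\log n). \qedhere
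\]
\end{proof}

\section{Section-DAG Construction} \label{sec:construction}

This section proves Theorem~\ref{thm:dag}. We first establish the geometric lemma. We then define the section-DAG of a good sample and show how to compute it. Finally, we remove the assumption that the sample is good.

\subsection{Nesting of Sections}

Arbitrary convex sets of equal volume can cross at their centers while having very different shapes. Sections of a common function cannot.

\begin{lemma}[Nesting] \label{lem:nesting}
Let $K_1,K_2$ be sections, and let $E_i=z_i+Z_i$ be boxes with $E_i\subseteq K_i\subseteq\kappa E_i$ for $i=1,2$, where $\kappa\ge1$. Suppose that the cores of $E_1$ and $E_2$ meet. Then
\[
 Z_1\subseteq3\kappa Z_2\qquad\text{or}\qquad Z_2\subseteq3\kappa Z_1.
\]
If, in addition, the volumes of $E_1$ and $E_2$ are within a factor $\beta\ge1$ of each other, then $\kappa E_1\subseteq\lambda E_2$ and $\kappa E_2\subseteq\lambda E_1$, where $\lambda=4d\beta\kappa(3\kappa)^d$.
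\end{lemma}

\begin{proof}
Write $K_i=\{x\in U:f(x)\le L_i(x)\}$ with $L_i$ affine, and let $x$ lie in both cores. By symmetry, assume that $L_1(x)\le L_2(x)$. Take any $y\in\frac12Z_1$. Both $x+y$ and $x-y$ lie in $E_1\subseteq K_1$. The affine function $L_2-L_1$ is nonnegative at their midpoint, so it is nonnegative at one of them. At that point we have $f\le L_1\le L_2$, so the point belongs to $K_2\subseteq z_2+\kappa Z_2$. Since $x\in z_2+\frac12Z_2$ and $Z_2=-Z_2$, it follows that $y\in(\kappa+\frac12)Z_2$. Hence $Z_1\subseteq(2\kappa+1)Z_2\subseteq3\kappa Z_2$.

For the second assertion, put $\xi=2d\beta(3\kappa)^d$. Applying Lemma~\ref{lem:boxes}(ii) to $Z_1\subseteq3\kappa Z_2$ gives $Z_2\subseteq\xi Z_1$, and we also have $Z_1\subseteq\xi Z_2$. Since $z_1\in x+\frac12Z_1$,
\[
 \kappa E_1~\subseteq~z_2+\tfrac12Z_2+(\kappa+\tfrac12)Z_1~\subseteq~z_2+2\kappa\xi Z_2~=~\lambda E_2.
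\]
The other containment follows in the same way.
\end{proof}

\subsection{The Sections of a Site} \label{sec:site-sections}

Fix a good sample. For a site $s$ and $1\le j\le J$, let $t_s^j$ be the $k$th smallest value of $g_s$ on $X_j$, counted with multiplicity. Since the sets $X_j$ increase with $j$, these thresholds do not increase. Call $s$ \emph{active} at level $j$ if $t_s^j>0$. Every site is considered active at level 0. Let $h(s)$ be the last level at which $s$ is active. Put $K_s^0=U$, and put $K_s^j=K_s(t_s^j)$ for $1\le j\le h(s)$. Then
\begin{equation} \label{eq:chain}
 U=K_s^0\supseteq K_s^1\supseteq\dots\supseteq K_s^{h(s)}\supseteq V_s.
\end{equation}
For $1\le j\le h(s)$, the set $Y_s^j=X_j\cap K_s^j$ has exactly $k$ points, because positive values of $g_s$ are not repeated. By Lemma~\ref{lem:sample},
\begin{equation} \label{eq:volumes}
 2^{-j}/b~\le~\vol(\conv Y_s^j)~\le~\vol K_s^j~\le~b2^{-j}.
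\end{equation}
Let $E_s^j\subseteq K_s^j$ be the box obtained from $Y_s^j$ by Lemma~\ref{lem:boxes}(iv). From now on, set $\kappa=2db/a$, and let $\lambda$ be the constant of Lemma~\ref{lem:nesting} for this $\kappa$ and $\beta=b/a$.

\begin{lemma} \label{lem:site-boxes}
For every site $s$ and $1\le j\le h(s)$, the following hold.
\begin{enumerate}[label=$(\roman*)$]
\item $a2^{-j}\le\vol E_s^j\le b2^{-j}$.
\item If $P$ is a compact convex set with $E_s^j\subseteq P\subseteq U$ and $|X_j\cap P|\le k$, then $P\subseteq\kappa E_s^j$. In particular, $K_s^j\subseteq\kappa E_s^j$.
\item The core of $E_s^j$ contains at least $\theta k$ points of $X_j$.
\end{enumerate}
Moreover, $\sum_s2^{-h(s)}\le2b+1$.
\end{lemma}

\begin{proof}
Part (i) follows from Eq.~\eqref{eq:volumes} and the definition of $a$. In (ii), Lemma~\ref{lem:sample} gives $\vol P\le b2^{-j}\le(b/a)\vol E_s^j$, so Lemma~\ref{lem:boxes}(ii) applies. For (iii), the core lies in $U$ and has volume at least $2^{-d}a2^{-j}=4\theta2^{-j}$. By Eq.~\eqref{eq:good}, it contains at least $2\theta k-\theta k$ points of $X_j$.

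If $h(s)<J$, then $t_s^{h(s)+1}=0$, so $V_s$ contains at least $k$ points of $X_{h(s)+1}$. Lemma~\ref{lem:sample} gives $2^{-h(s)}\le2b\vol V_s$. The cell volumes sum to 1, so these sites contribute at most $2b$. The remaining sites contribute at most $n2^{-J}\le1$.
\end{proof}

\subsection{Nodes and Edges} \label{sec:nodes}

Let $w_0(s)$ be the root for every site $s$. For $j\ge1$, process the sites active at level $j$ in any order. Initially, all points of $X_j$ are unclaimed at this level.
\begin{itemize}
\item If the core of $E_s^j$ contains a point of $X_j$ claimed by a level-$j$ node $w$, set $w_j(s)=w$.
\item Otherwise, create a level-$j$ node $w$ with box $E_w=E_s^j$ and region $A_w=\lambda E_w$. This node \emph{claims} all points of $X_j$ in the core of $E_w$. Set $w_j(s)=w$.
\end{itemize}
In either case, add the edge from $w_{j-1}(s)$ to $w_j(s)$ if it is not already present. At the end, store each site $s$ at $w_{h(s)}(s)$.

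\begin{lemma} \label{lem:valid}
For a good sample, this graph satisfies properties (i)--(iv). For $1\le j\le h(s)$, we have $K_s^j\subseteq\kappa E_s^j\subseteq A_{w_j(s)}$.
\end{lemma}

\begin{proof}
Let $w=w_j(s)$. The cores of $E_s^j$ and $E_w$ meet, and both boxes belong to sections as in Lemma~\ref{lem:site-boxes}. By Lemma~\ref{lem:nesting},
\begin{equation} \label{eq:mutual}
 K_s^j\subseteq\kappa E_s^j\subseteq A_w \qquad\text{and}\qquad E_w\subseteq\lambda E_s^j.
\end{equation}
Together with Eq.~\eqref{eq:chain}, this proves property (iii). Property (iv) is part of Lemma~\ref{lem:site-boxes}.

The nodes of level $j\ge1$ claim disjoint subsets of $X_j$, each of size at least $\theta k$. There are therefore at most $2^j/\theta$ of them. Each region has volume at most $\lambda^db2^{-j}$, which proves property (i).

It remains to bound the degree. The root has at most $2/\theta$ children. Let $u$ be a node of level $j-1\ge1$, and let $w$ be a child of $u$. For some site $s$, we have $u=w_{j-1}(s)$ and $w=w_j(s)$, and hence
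\[
 E_s^j\subseteq K_s^j\subseteq K_s^{j-1}\subseteq A_u.
\]
By Eq.~\eqref{eq:mutual} and Lemma~\ref{lem:boxes}(iii), $E_w\subseteq\lambda A_u$. The box $\lambda A_u$ has volume $O(2^{-j})$, so it contains $O(k)$ points of $X_j$ by Eq.~\eqref{eq:good}. The children of $u$ claim disjoint sets of at least $\theta k$ of these points. Thus $u$ has $O(1)$ children.
\end{proof}

\subsection{Construction Time} \label{sec:time}

\begin{lemma} \label{lem:time}
For a good sample, the section-DAG can be computed in $O(n\log^2n)$ time.
\end{lemma}

\begin{proof}
We add the levels one at a time. At the start of stage $j$, levels $0,\dots,j-1$ are complete. Each site active at level $j-1$ is provisionally stored at $w_{j-1}(s)$, and every other site is at its final node. Every site has a path whose regions contain its cell, so this partial structure already answers queries correctly.

Query it with every $x\in X_j$, obtaining $f(x)$ and a site $\nu(x)$ with $\ell_{\nu(x)}(x)=f(x)$. For each node $u$ of level $j-1$, record the list $Q_u$ of sample points whose queries reach $u$. By Eq.~\eqref{eq:good}, a region of level $i<j$ contains $O(k2^{j-i})$ points of $X_j$. In particular, $|Q_u|=O(k)$. By Eq.~\eqref{eq:cost}, these queries take total time
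\[
 O\Bigl(\sum_{i<j}2^i\cdot k2^{j-i}+\sum_{s\in S}k2^{\,j-\min\{h(s),\,j-1\}}\Bigr)=O(jk2^j+kn),
\]
where we used $\sum_s2^{-h(s)}=O(1)$.

Now let $s$ be active at level $j-1$, and put $u=w_{j-1}(s)$. The set $K_s^{j-1}$ lies in every region on the path of $s$ so far. Hence $Q_u$ contains $X_j\cap K_s^{j-1}$. This set has at least $k$ points, and $g_s$ is smaller on it than on the rest of $X_j$. We can therefore find $t_s^j$ by linear-time selection in $Q_u$. If $t_s^j=0$, the site stays at $u$. Otherwise, we extract $Y_s^j$ from $Q_u$ and compute $E_s^j$. All points of $X_j$ in its core belong to $Y_s^j$, so we can also perform the step of Section~\ref{sec:nodes}. The work is $O(k)$ per site.

Summing over $j\le J$ gives $O(Jk2^J+Jkn)=O(n\log^2n)$.
\end{proof}

\subsection{Certification} \label{sec:certification}

We cannot afford to test whether the sample is good. Instead, we certify the structure that it produces. Properties (i), (ii), and (iv), with the constants from the proofs above, can be checked directly in $O(n)$ time. For property (iii), we perform the following test whenever a site $s$ is assigned to $w_j(s)$. Put $u=w_{j-1}(s)$ and define the polytope
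\[
 P=\Bigl\{x\in\bigcap_{i<j}A_{w_i(s)}~:~\ell_{\nu(y)}(x)-\ell_s(x)\le t_s^j\ \text{ for all }y\in Q_u\Bigr\}.
\]
We test whether $P\subseteq A_{w_j(s)}$. This requires $2d$ linear programs in $d$ variables. For a good sample, each has $O(k)$ constraints and takes $O(k)$ time~\cite{Meg84}.

\begin{lemma} \label{lem:certify}
For any sample, if all these tests succeed, then property (iii) holds. For a good sample, all the tests succeed.
\end{lemma}

\begin{proof}
Assume inductively that $V_s\subseteq A_{w_i(s)}$ for all $i<j$. On $V_s$, we have $\ell_{s'}-\ell_s\le0\le t_s^j$ for every site $s'$. Thus $V_s\subseteq P$, and a successful test gives $V_s\subseteq A_{w_j(s)}$.

Now suppose that the sample is good. Since $\ell_{\nu(y)}\le f$, Lemma~\ref{lem:valid} and Eq.~\eqref{eq:chain} give $E_s^j\subseteq K_s^j\subseteq P\subseteq U$. If $y\in X_j\cap P$, then the query for $y$ reaches $u$, so $y\in Q_u$. The constraint indexed by $y$, evaluated at $y$, says that $g_s(y)\le t_s^j$. Hence $X_j\cap P=Y_s^j$, which has $k$ points. By Lemmas~\ref{lem:site-boxes}(ii) and~\ref{lem:valid}, $P\subseteq\kappa E_s^j\subseteq A_{w_j(s)}$.
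\end{proof}

We run the construction and the tests with a time limit of $O(n\log^2n)$. If the limit is exceeded, a step is undefined, or a test fails, we restart with a new sample. Each attempt succeeds with probability at least $3/4$, and every accepted structure satisfies properties (i)--(iv). The sample and the recorded paths are then discarded. This completes the proof of Theorem~\ref{thm:dag}.

\section{Nearest-Neighbor Searching} \label{sec:nn}

An invertible affine change of the query coordinates preserves affine functions. Thus, Theorem~\ref{thm:dag} and Lemma~\ref{lem:query} already give linear storage and logarithmic expected time for queries uniform in any box. We now derive the two main theorems.

\subsection{Log-Concave Query Distributions} \label{sec:logconcave}

We first build one structure for all of $\RR^d$.

\begin{lemma} \label{lem:global}
Given $n\ge2$ affine functions on $\RR^d$, one can build in $O(n\log^2n)$ expected time a data structure of size $O(n)$ that finds a maximizing function at any $x\in\RR^d$, in time $T(x)$ satisfying
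\[
 \int_{\RR^d}\frac{T(x)}{\max\{1,\|x\|_\infty\}^{d+1}}\,dx=O(\log n).
\]
\end{lemma}

\begin{proof}
Write $\ell_s(x)=\langle v_s,(x,1)\rangle$ with $v_s\in\RR^{d+1}$. The maximizers do not change when $(x,1)$ is divided by $r=\max\{1,\|x\|_\infty\}$, and the resulting point lies on a facet of $[-1,1]^{d+1}$. Each of the $2(d+1)$ facets is a $d$-dimensional cube on which the functions $\langle v_s,\cdot\rangle$ are affine. Build a section-DAG for each facet, and send each query to the appropriate one.

The map $x\mapsto(x,1)/r$ is injective. Where $r=1$, its Jacobian is 1. Where $r=|x_i|>1$, the coordinates on the facet are $x_m/r$ for $m\ne i$, together with $1/r$, so the absolute value of the Jacobian is $r^{-(d-1)}\cdot r^{-2}$. The bound follows from Lemma~\ref{lem:query} by a change of variables.
\end{proof}

To prove Theorem~\ref{thm:main}(i), choose affine coordinates in which $\mu$ has mean zero and identity covariance. Every such log-concave density satisfies $\mu(x)\le C_1e^{-C_2\|x\|}$, where $C_1,C_2>0$ depend only on $d$ (see, for example,~\cite[Theorem~2]{KiS16}). Hence $\mu(x)=O(\max\{1,\|x\|_\infty\}^{-(d+1)})$, and Lemma~\ref{lem:global} gives the result.

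The same structure has expected query time $O(\phi\log n)$ for every density bounded by $\phi\mu$. Since the affine functions are arbitrary, the bounds also hold for farthest-neighbor queries and for point location in power diagrams. The facet structures in the proof also answer maximum inner product queries in $\RR^{d+1}$ in $O(\log n)$ expected time for a uniformly random direction, whose projection has bounded density on each facet.

\subsection{The Entropy Bound} \label{sec:entropy}

We next prove Theorem~\ref{thm:main}(ii). Assume that the cube is $U$, so that $p_s=\vol V_s$. Sums involving $p_s$ are over the sites with $p_s>0$. The idea is to answer queries deep inside large cells with small filters. The lower levels of the section-DAG then turn out to occupy little volume.

For each site with $p_s>0$, let $z_s+Z_s\subseteq V_s$ be a box given by Lemma~\ref{lem:boxes}(i). Its volume is at least $4p_s/b$. Fix an integer $j\ge1$. For each site with $p_s\ge2^{-j}$, put
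\[
 \eta_s=(2^jp_s)^{-1/d}\qquad\text{and}\qquad V_s'=z_s+(1-\eta_s)(V_s-z_s).
\]
By convexity,
\begin{equation} \label{eq:deep}
 x+\eta_sZ_s\subseteq V_s\ \text{ for all }x\in V_s',\qquad\text{and}\qquad\vol(\eta_sZ_s)\ge4\cdot2^{-j}/b.
\end{equation}
Let $G_j$ be the union of the sets $V_s'$, and let $\pi_j=\sum_sp_s\min\{1,d\,(2^jp_s)^{-1/d}\}$.

\begin{lemma} \label{lem:deep}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item $\vol(U\setminus G_j)\le\pi_j$, and the sum of $j\pi_j$ over $j=1,2,4,8,\dots$ is $O(H+1)$.
\item $G_j$ is covered by $O(2^j)$ boxes, each contained in a cell.
\item Every section that meets $G_j$ has volume at least $2\cdot2^{-j}/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a cell with $p_s\ge2^{-j}$ loses a fraction $1-(1-\eta_s)^d\le\min\{1,d\eta_s\}$ of its volume. For smaller cells, the minimum in the definition of $\pi_j$ equals 1. This proves the first claim. Now fix $s$. The powers of two with $j\le2\log(1/p_s)$ sum to at most $4\log(1/p_s)$. For larger $j$, we have $2^jp_s\ge2^{j/2}$, and $\sum_jjd\,2^{-j/(2d)}=O(1)$. Thus $s$ contributes $O(p_s(1+\log(1/p_s)))$ to the sum.

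For (ii), tile space by translates of $\frac12\eta_sZ_s$ and keep the tiles that meet $V_s'$. By Eq.~\eqref{eq:deep}, these tiles lie in $V_s$, and each has volume $\Omega(2^{-j})$. Over all sites, the retained tiles have disjoint interiors and lie in $U$, so there are $O(2^j)$ of them.

For (iii), let $x\in K_{s'}(t)\cap V_s'$. On $V_s$, the function $g_{s'}$ is affine. So for every $y\in\eta_sZ_s$, at least one of $x+y$ and $x-y$ belongs to $K_{s'}(t)$. The section therefore contains at least half of the box $x+\eta_sZ_s$.
\end{proof}

An arrangement of $m$ hyperplanes can be stored in $m^{O(1)}$ space so that the face containing a query point is found in $O(\log m)$ worst-case time~\cite{Mei93}. Apply this to the hyperplanes bounding the boxes of Lemma~\ref{lem:deep}(ii), and label each face inside a box with the corresponding site. We call the result \emph{filter~$j$}. It has size $2^{O(j)}$ and takes $O(j)$ time. It answers every query in $G_j$, and it never gives a wrong answer.

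Let $j_0$ be the largest power of two not exceeding $\alpha\log n$, where $\alpha>0$ is a small constant, and put $j_1=j_0+\lceil2\log b\rceil$. We may assume that $j_0$ exists and $j_1\le J$, since otherwise $n$ is bounded and we can scan the sites. Choose a good sample that also satisfies
\begin{equation} \label{eq:few}
 \sum_{j=0}^J\frac{|X_j\setminus G_{j_0}|}{k2^j}\le4(J+1)\pi_{j_0}.
\end{equation}
The left side has expectation at most $(J+1)\pi_{j_0}$, so such a sample exists by Markov's inequality and Lemma~\ref{lem:sample}. Build its section-DAG.

We replace the search through the upper levels by one more arrangement, formed by the hyperplanes bounding all regions of level at most $j_1$. Each face stores two lists. The first holds the level-$j_1$ nodes whose regions contain the face. The second holds the sites with $h(s)<j_1$ whose final region contains the face. By properties (i) and (iv), both lists have length $O(2^{j_1})$. This arrangement and the filters $1,2,4,\dots,j_0$ have total size $2^{O(j_0)}$, which is $O(n)$ if $\alpha$ is small enough.

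A query tries the filters in increasing order. If none answers it, the query locates its face in the last arrangement, examines the sites listed there, and continues the section-DAG search from the listed nodes. Property (iii) shows that the answer is correct.

The first filter takes constant time. The point-location step that follows filter $j$ takes $O(j)$ time and is performed only if $q\notin G_j$. By Lemma~\ref{lem:deep}(i), all the point-location steps together take $O(H+1)$ expected time. As in Lemma~\ref{lem:query}, the remaining expected time is
\[
 O\Bigl(\sum_{j=j_1}^JN_j2^{-j}+\sum_s2^{-h(s)}\Bigr),
\]
where $N_j$ is the number of level-$j$ nodes. The second sum is $O(1)$. For $j\ge j_1$, Eq.~\eqref{eq:volumes} gives $\vol K_s^j\le2^{-j_0}/b$, so these sections avoid $G_{j_0}$ by Lemma~\ref{lem:deep}(iii). All points claimed at level $j$ therefore lie outside $G_{j_0}$, and hence $N_j\le|X_j\setminus G_{j_0}|/(\theta k)$. By Eq.~\eqref{eq:few} and $J=O(j_0)$, the first sum is $O(j_0\pi_{j_0})=O(H+1)$. This proves Theorem~\ref{thm:main}(ii).

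\subsection{Perturbed Queries: Space--Time Tradeoff} \label{sec:tradeoff}

To prove Theorem~\ref{thm:tradeoff}, we divide the cube $U$ into subcubes that are well separated from the sites, as in approximate Voronoi diagrams~\cite{AMM09,AMVX26}. Each subcube receives a section-DAG in place of a list of representatives.

For a cube $c$ of diameter $\delta_c$, define its \emph{candidates} to be
\[
 S_c=\{s\in S:\dist(s,c)\le\dist(c,S)+\delta_c\}.
\]
Every nearest site of every point of $c$ belongs to $S_c$. Starting from $U$, split a cube into $2^d$ equal subcubes whenever $|S_c|\ge2$ and $\dist(c,S)<\gamma\delta_c$. At each leaf of this quadtree, store the unique candidate if there is only one. Otherwise, store a section-DAG for $S_c$ on $c$.

\begin{lemma} \label{lem:quadtree}
The sum of $|S_c|$ over all nodes of the quadtree is $O(n\gamma^d\log(\gamma\Delta))$, and the quadtree and its candidate sets can be computed within the same time bound.
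\end{lemma}

\begin{proof}
A cube that is split has two candidates within distance $(2\gamma+3)\delta_c$ of each other. The depth is therefore $O(\log(\gamma\Delta))$.

Let $c$ be a child of $c'$. Every point of $c'$ is within distance $\delta_c=\delta_{c'}/2$ of $c$, so
\[
 \dist(c,S)\le\dist(c',S)+\delta_c<(2\gamma+1)\delta_c.
\]
Thus every candidate of $c$ is within $(2\gamma+2)\delta_c$ of it, and a site is a candidate of $O(\gamma^d)$ cubes at each depth. The first inequality also gives $S_c\subseteq S_{c'}$. A site closest to $c$ belongs to $S_c$, so both $\dist(c,S)$ and $S_c$ can be computed by scanning $S_{c'}$.
\end{proof}

Every candidate set is nonempty, so the lemma also bounds the number of nodes. The storage and construction time now follow from Theorem~\ref{thm:dag}. Using a centroid decomposition of the quadtree~\cite[Chapter~2]{Har11}, we locate a leaf containing $q$ in time logarithmic in the number of nodes, which is $O(\log n+\log(\gamma\log\Delta))$. We then query the structure at that leaf.

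Let $B$ be the ball from which $q$ is drawn. A leaf $c$ that meets $B$ and has at least two candidates satisfies
\[
 \gamma\delta_c\le\dist(c,S)\le\dist(q_0,S)+r\le2r/\eps.
\]
All these leaves therefore lie in the ball about $q_0$ of radius $r(1+2/(\eps\gamma))$, and they have disjoint interiors. By Lemma~\ref{lem:query}, the integral of the section-DAG query time over $c$ is $O(\vol c\cdot\log n)$. The expected time spent in section-DAGs is thus
\[
 O\Bigl(\frac{\log n}{\vol B}\sum_c\vol c\Bigr)=O\Bigl(\Bigl(1+\frac{2}{\eps\gamma}\Bigr)^{d}\log n\Bigr)=O\Bigl(\frac{\log n}{(\eps\gamma)^d}\Bigr).
\]
This proves Theorem~\ref{thm:tradeoff}.

\section{Concluding Remarks and Open Problems} \label{sec:conc}

In every fixed dimension, exact nearest-neighbor searching among arbitrary sites has linear storage and logarithmic expected query time for log-concave query distributions. The structure never computes the Voronoi diagram, and the combinatorial complexity of the cells plays no role in its analysis.

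Several questions remain. Our constants grow rapidly with $d$, and we have not tried to optimize them. Can they be reduced to $2^{O(d)}$? Can the dependence on $\Delta$ be removed from Theorem~\ref{thm:tradeoff}, and can the construction time be lowered to $O(n\log n)$? Finally, the nesting lemma uses the fact that any two sections are compared by an affine function. It is not clear what should replace this property for distances whose Voronoi cells are not convex, such as the $\ell_p$ norms with $p\ne2$.

\section*{AI Statement}

This manuscript, including its proofs, was produced by a generative AI system.

\end{document}
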